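# Shrinking squeezable decompositions that are not null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancel proved that a null decomposition of a compact metric space into recursively squeezable sets is strongly shrinkable. We weaken both hypotheses. The filtrations may have any ordinal length, and it suffices that every nonempty family of nondegenerate elements be null at one of its members. We then show that "null" cannot be weakened all the way to "countable". For every n ≥ 4 there is a nonshrinkable decomposition of Sⁿ into points and countably many flat cells. Thus the Denman–Starbird–Woodruff theorem on countable starlike-equivalent decompositions of S³ fails in every higher dimension.

## 1. Introduction

All decompositions are upper semicontinuous. Let G be a decomposition of a compact metric space X, with quotient map π: X → X/G. We regard the elements of G also as points of X/G, and write H_G for the set of nondegenerate elements. G is *countable* if H_G is countable. It is *null* if, for each δ > 0, only finitely many elements have diameter ≥ δ. A homeomorphism is *supported in* U if it is the identity outside U.

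G is *shrinkable* if for every δ > 0 there is a homeomorphism h of X with diam h(g) < δ for all g ∈ G and dist(π, πh) < δ. By Bing's criterion, this holds exactly when π is a uniform limit of homeomorphisms. G is *strongly shrinkable* if h can also be made the identity on any prescribed closed set missing the nondegenerate elements. The homeomorphisms approximating π can then be made to agree with π on that set.

A compact set A ⊂ X is *squeezable* [A] if the following holds. For every null decomposition G containing A, every open U ⊃ A and every δ > 0, there is a homeomorphism h supported in U such that diam h(A) < δ and each g ∈ G either satisfies diam h(g) < δ or is fixed pointwise. This notion does not depend on the metric. Starlike-equivalent sets, in particular flat cells, are squeezable [A, Theorem 2].

### Previous results

For null decompositions, Bean [Be] treated starlike-equivalent elements. Meier, Orson and Ray [MOR] treated recursively starlike-equivalent elements of bounded filtration length. The strongest result I know of is Ancel's.

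**Ancel's theorem** [A, Theorems 1, 3, 4]. *(i) A null decomposition whose elements are squeezable is strongly shrinkable. (ii) If B ⊂ A, B is squeezable in X, and A/B is squeezable in X/B, then A is squeezable in X.*

Hence null decompositions whose elements have finite filtrations with squeezable layers are strongly shrinkable.

Countable decompositions of Euclidean space are shrinkable when the elements are starlike in the given linear structure, when they are flat arcs, or when they are cellular with G_δ union. These results go back to Bing [Bi2]; see also [D2]. Denman and Starbird [DS], and independently Woodruff, proved that countable starlike-equivalent decompositions of S³ are shrinkable. The accounts [MOR, §1] and [K, Theorem 5.4] record this only in dimension 3, and I know of no earlier answer in higher dimensions.

### New results

Call A ⊂ X *transfinitely squeezable* if there are an ordinal λ and compact sets

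A = A₀ ⊃ A₁ ⊃ ⋯ ⊃ A_λ = {point}

such that A_α/A_{α+1} is squeezable in X/A_{α+1} for all α < λ, and A_β = ⋂_{α<β} A_α for limit ordinals β. Finite λ gives Ancel's recursively squeezable sets.

A family 𝒮 ⊂ H_G is *null at* A ∈ 𝒮 if diam A_i → 0 whenever A_i ∈ 𝒮∖{A} and A_i → A in X/G. Call G *scatteredly null* if every nonempty 𝒮 ⊂ H_G is null at one of its members.

Null decompositions are scatteredly null. So is every G for which H_G is the union of a null family and a scattered subset of X/G. An example is a convergent sequence of large cells, its limit, and a null family dense in their complement.

**Theorem A.** *A scatteredly null decomposition of a compact metric space whose nondegenerate elements are transfinitely squeezable is strongly shrinkable.*

Scatteredly null decompositions are countable (§3), but countability alone is not enough.

**Theorem B.** *Let n ≥ 4 and d ∈ {n−2, n−1, n}. There is a decomposition G of Sⁿ into points and countably many flat PL d-cells that is not shrinkable. The quotient Sⁿ/G is not a manifold.*

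**Corollary C.** *Let 1 ≤ d ≤ n. All decompositions of Sⁿ into points and countably many flat d-cells are shrinkable if and only if n ≤ 3 or d ≤ n−3.*

The "only if" part is Theorem B. The "if" part was known. It is classical for n ≤ 2, is in [DS] for n = 3, and is the flat-arc theorem for d = 1. For n ≥ 5 and d ≤ n−3, general position gives the disjoint disks property, and Edwards' cell-like approximation theorem [E1] applies.

The proof of Theorem B uses Bing doubling [Bi1] in its spun form [L, E2]. It also uses the familiar device of taking parallel copies of two families and joining them in pairs, as in the generalized dogbone constructions (see [D1, D2]). The new ingredients are Lemma 5 and Proposition 8, which make the elements flat.

## 2. Transfinite filtrations

**Proposition 1.** *Transfinitely squeezable sets are squeezable.*

*Proof.* We induct on λ, for all spaces at once. The case λ = 0 is trivial. If λ = γ+1, then A_γ is squeezable in X and A/A_γ is squeezable in X/A_γ, so Ancel's (ii) applies.

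Let λ be a limit ordinal, and let a null decomposition G ∋ A, an open set U ⊃ A and δ > 0 be given. Shrink U so that every element other than A that meets U has diameter < δ/4. By compactness, choose γ₁ < γ₂ < ⋯ < λ so that the sets B_i = A_{γ_i} have diameters tending to 0 and diam B₁ < δ/8. Choose an open set O with B₁ ⊂ O ⊂ U and diam O < δ/8. Let q_i: X → X_i = X/B_i be the quotient maps.

*Claim: q₁ is a uniform limit of homeomorphisms that agree with q₁ off O.*

This is a relative form of Brown's theorem on inverse limits [Br], and we use the Baire argument of [E1]. Let 𝓕 ⊂ C(X, X₁) be the closure of the set of maps uq_i that agree with q₁ off O, where u: X_i → X₁ is a homeomorphism. Then q₁ ∈ 𝓕.

For j > i, the set B_i/B_j is squeezable in X_j by induction. By Ancel's (i), the natural map X_j → X_i is a limit of homeomorphisms agreeing with it off q_j(O). So each uq_i is a limit of maps u′q_j of the same kind, and the fibres of these have diameter at most diam B_j. Thus, for every η > 0, the maps whose fibres all have diameter < η form a dense open subset of 𝓕. By Baire's theorem the injective maps are dense in 𝓕. All members of 𝓕 are onto, so the claim follows.

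Fix one such homeomorphism φ and put p = φ⁻¹q₁. Then p is the identity off O, maps O into O, and is a limit of homeomorphisms supported in O. Moreover p(G) is a null decomposition, and p(A) ⊂ U is squeezable by induction.

Squeeze p(A) with respect to p(G), U and δ/2, obtaining h. If g ≠ A meets U, then diam p(g) < δ/2. Hence diam hp(g) < δ/2 for every g that meets U, including A. Choose a homeomorphism p′ supported in O with hp′ within δ/4 of hp. Then hp′ is supported in U, gives every element meeting U diameter < δ, and fixes the other elements. ∎

## 3. Proof of Theorem A

By Proposition 1 the elements of G are squeezable. Put Y = X/G. By upper semicontinuity, {g : diam g ≥ δ} is compact in Y for each δ > 0. It is countable, since otherwise it would contain a nonempty perfect set, and such a set is null at none of its members. So H_G is countable.

Put 𝒮₀ = H_G. Let 𝒮_{α+1} be the set of members of 𝒮_α at which 𝒮_α is not null, and take intersections at limit ordinals. By hypothesis these families are eventually empty. Define rk A = α if A ∈ 𝒮_α∖𝒮_{α+1}. Ranks do not depend on the metric of X, and they satisfy:

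**(R)** If A_i → A in Y, A_i ≠ A and diam A_i ≥ δ > 0, then diam A ≥ δ and rk A_i < rk A for large i.

The next lemma is a version of the standard amalgamation trick (see [D2]).

**Lemma 2.** *If rk A = β, there is a null decomposition G_A containing A such that every element of G of rank ≥ β lies in an element of G_A.*

*Proof.* By (R), the set K_j = {g ≠ A : rk g ≥ β, diam g ≥ 1/j} is compact. We choose pairwise disjoint closed subsets of Y∖{A} whose frontiers miss H_G. Finitely many are chosen at each stage j, and after stage j they cover K_j.

At stage j, the part K of K_j not yet covered is compact, by the condition on frontiers. It is countable, hence zero-dimensional. If j ≥ 2, its members have diameter < 1/(j−1). So K splits into finitely many disjoint compact pieces whose preimages have diameter < 1/(j−1). For j = 1 use the single piece K.

Enlarge the pieces to closed metric neighbourhoods, small enough to keep the diameter bound and to miss each other, A, and the earlier sets. All but countably many radii give frontiers missing H_G.

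The preimages of all the chosen sets, together with A and the remaining singletons, form G_A. ∎

Fix δ > 0 and a closed set C ⊂ X missing the nondegenerate elements. We prove the following by induction on α.

> Let ρ be a compatible metric on X for which all elements of diameter ≥ δ have rank < α, and let η > 0. Then there is a homeomorphism h fixing C pointwise, with dist(π, πh) < η and diam_ρ h(g) < δ for all g ∈ G.

For large α this is the theorem.

Let K be the compact set of elements of ρ-diameter ≥ δ. If K is empty, take h = id. Otherwise, by (R), each member of K has a neighbourhood in which all other members of K have smaller rank. A finite subcover shows that K has a largest rank β < α, attained by finitely many elements A₁, …, A_p.

Choose disjoint open neighbourhoods V_i of the A_i in Y∖π(C), of diameter < η/2. Squeeze each A_i with respect to G_{A_i}, π⁻¹(V_i) and δ, and let h₁ be the product of the resulting homeomorphisms.

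Every g of rank ≥ β satisfies diam_ρ h₁(g) < δ. This is clear for the A_i. Any other such g already had diameter < δ, and by Lemma 2 it is either fixed or mapped into a set of diameter < δ.

So the inductive hypothesis for β applies to the metric ρ′(x,y) = ρ(h₁x, h₁y) and to η/2. It gives a homeomorphism h₂, and h = h₁h₂ is as required. ∎

## 4. Blocks and guards

From now on n ≥ 4 and m = n−2. We use standard PL topology [RS]. We also use the fact that a closed set of dimension ≤ n−2 does not separate a connected open subset of ℝⁿ. A sequence of sets, or of finite families of sets, *converges into* K if each neighbourhood of K contains all but finitely many of its terms.

Put B(r) = [−r,r]² and B = B(1). A *block* is a PL embedded copy N = S × B in ℝⁿ, where S is a PL m-sphere. Its *core* is S = S × 0. A *sub-block* is S × B′ for a square B′ ⊂ Int B.

Let Δ be the 2-disk. A continuous map f: Δ → ℝⁿ *crosses* N if f(∂Δ) misses N and

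f_*: H₂(Δ, Δ∖f⁻¹N) → H₂(ℝⁿ, ℝⁿ∖N) ≅ ℤ

is nonzero. The second condition says that the image of some loop in Δ∖f⁻¹N has nonzero linking number with the core. A map that crosses N meets N and crosses every sub-block. By excision, crossing is local: if two maps have the same preimage of N and agree near it, then both cross N or neither does.

A *guard* of N is a finite family of disjoint blocks in Int N such that every map crossing N crosses one of them. Two operations produce guards from guards.

- Replace a member by a guard of that member, for example by a sub-block.
- Apply a PL homeomorphism g supported in Int N. Indeed, if f crosses N then so does g⁻¹f.

For a ball D, let 2D be its double and let fold: 2D → D be the natural map.

**Lemma 3 (spun Bing doubling).** *Let N = S × B be a block, and write S as a union of two PL m-balls D₊, D₋ meeting in their common boundary. Then N has a guard {N₊, N₋} whose cores are images of PL embeddings 2D_± → N arbitrarily close to the maps fold: 2D_± → D_± ⊂ S.*

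*Proof.* Let τ: S → [−1,1] be a PL bicollar coordinate for ∂D₊, positive on Int D₊, extended by ±1. For small κ > 0 consider the disjoint clasped arcs

{(t,u,0) : |u| = κ(κ+t)} and {(t,0,v) : |v| = κ(κ−t)}

in [−1,1] × B. Let Σ₊ and Σ₋ be their preimages under τ × id. These are the doubles of the balls {τ ≥ −κ} and {τ ≤ κ}, and they approximate the fold maps as κ → 0. They are bicollared in the hypersurfaces {v = 0} and {u = 0} respectively. So they are the cores of disjoint blocks N_± ⊂ Int N.

We recall the usual commutator calculation (compare [Kr]). The arcs meet the disk t = 0 in four points. Let g₁, …, g₄ be the straight lassos from the centre around these points, in cyclic order. The two halves of [−1,1] × B impose the relations g₁g₃ = 1 and g₂g₄ = 1. So the complement of the arcs has free fundamental group on g₁, g₂, and ∂B represents g₁g₂g₃g₄ = [g₁,g₂]. Hence there is a homomorphism from π₁(N∖(Σ₊ ∪ Σ₋)) to the integral Heisenberg group that sends the meridian μ = point × ∂B to a central element of infinite order.

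Suppose f crosses N but crosses neither N₊ nor N₋. Add thin open exterior collars to the three blocks, obtaining Ñ and disjoint sets Ñ_± ⊂ Int N. Since m ≥ 2, each collar has fundamental group ℤ, detected by linking number.

Because f crosses N, some component P of a small compact surface neighbourhood of f⁻¹N has the following properties: f(P) ⊂ Ñ, and the boundary curves of P map to loops freely homotopic in Ñ∖N to powers μ^{k_i} with Σk_i ≠ 0.

Choose compact surface neighbourhoods P_± ⊂ Int P of P ∩ f⁻¹N_± with f(P_±) ⊂ Ñ_±. Since f does not cross N_±, every boundary curve of P_± maps to a null-homotopic loop in Ñ_±∖N_±. So f|∂P_± extends to a map P_± → Ñ_±∖N_±. This gives a map P → Ñ∖(Σ₊ ∪ Σ₋) that equals f on ∂P.

As P is planar, a product of conjugates of the μ^{k_i} is trivial. In the Heisenberg group this forces Σk_i = 0, a contradiction. ∎

The next lemma is a form of the shrinkability of the spun Bing decomposition [L, E2]. We give a direct proof.

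**Lemma 4.** *For every ε > 0, every block has a guard whose members have diameter < ε.*

*Proof.* Let φ be a continuous map from a PL m-sphere S to ℝⁿ. Call φ *0-reducible* if its image has diameter < ε. Call it *(j+1)-reducible* if there is a splitting S = D₊ ∪ D₋ as in Lemma 3 for which both maps φ∘fold: 2D_± → ℝⁿ are j-reducible. These conditions are open, are invariant under PL reparametrization, and become weaker as j grows.

By Lemma 3 and induction on j, a block whose core embedding is j-reducible has a guard as required. (For j = 0, take a thin sub-block.) So it suffices to show that every φ is j-reducible for some j. After one arbitrary splitting, we need only treat ψ∘fold, where ψ is a map defined on an m-cube.

Subdivide the cube into equal small cubes whose ψ-images have diameter < ε. List them as c₁, …, c_q in snake order: go through the layers in turn, using the (m−1)-dimensional snake order and its reverse alternately. Put P_{i,j} = c_i ∪ ⋯ ∪ c_j. We claim:

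(∗) For i < j, both c_i ∩ P_{i+1,j} and c_j ∩ P_{i,j−1} are (m−1)-balls.

This is clear in dimension one. For the inductive step write c_i = c × [a,a′]. The cubes of P_{i+1,j} in the layer of c_i meet c_i in E × [a,a′], where E ⊂ ∂c is empty or an (m−2)-ball. If P_{i+1,j} contains the cube directly above c_i, then c_i ∩ P_{i+1,j} = (E × [a,a′]) ∪ (c × a′). Otherwise E is nonempty, and each cube of P_{i+1,j} in the next layer lies directly above another cube of P_{i+1,j}, so the intersection is E × [a,a′]. Both sets are balls. The other assertion is symmetric. This proves (∗), and it follows that every P_{i,j} is a ball.

We now show by induction on j−i that ψ∘fold is reducible for every map ψ: P_{i,j} → ℝⁿ sending each small cube to a set of diameter < ε. The case i = j is clear. For i < j, use bars for the second copy in 2P_{i,j}, and put

D₊ = P_{i,j−1} ∪ c̄_i, D₋ = P̄_{i+1,j} ∪ c_j.

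Let F = c_i ∩ P_{i+1,j}. By (∗), c_i and c̄_i meet in the ball cl(∂c_i∖F). So c_i ∪ c̄_i is a ball with F in its boundary, and there is a PL homeomorphism c_i → c_i ∪ c̄_i fixing F. Extend it by the identity to θ: P_{i,j−1} → D₊.

The map ψ∘fold∘θ sends each small cube to the same set as ψ does, so the inductive hypothesis applies to it. The same argument applies to D₋ ≅ P_{i+1,j}. The balls D_± split 2P_{i,j}, which completes the induction. ∎

## 5. An infinite family of guards

Put J = [0,1]² ⊂ B.

**Lemma 5.** *Let N = S × B be a block, D ⊂ S a PL m-ball, and 0 < r₀ < 1. There are finite families 𝒱_k, 𝒯_k (k ≥ 1) of blocks in S × B(r₀), all these blocks being pairwise disjoint, such that:*

*(a) 𝒱₁ ∪ ⋯ ∪ 𝒱_{k−1} ∪ 𝒯_k is a guard of N for every k ≥ 1;*

*(b) the blocks of 𝒱_k miss D × B, and those of 𝒯_k miss D × J;*

*(c) 𝒯_k converges into D × 0, and 𝒱_k converges into ∂D × 0.*

*Proof.* Put r_k = 2⁻ᵏr₀ and D₀ = S. We also construct nested PL ball neighbourhoods D₁ ⊃ D₂ ⊃ ⋯ of D with intersection D, and auxiliary families ℛ_k, starting with ℛ₀ = {S × B(r₁)}. After stage k, call the blocks of 𝒱_j and 𝒯_j with j ≤ k *old*. We maintain:

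1. The old blocks and the blocks of ℛ_k are pairwise disjoint.
2. 𝒱₁ ∪ ⋯ ∪ 𝒱_k ∪ ℛ_k is a guard of N.
3. ℛ_k lies in the interior of D_k × B(r_k), and the old blocks miss D × B(r_k).

Choose D_{k+1} ⊂ Int D_k within 1/(k+1) of D, and so close to D that Q = D_{k+1} × B(r_k) misses the old blocks. We shall apply two homeomorphisms supported in Int Q. They fix the old blocks and preserve D_k × B(r_k).

*First move.* In the interior of each block of ℛ_k take two disjoint parallel copies of the core. Let R be the union of the first copies and T the union of the second. These are m-dimensional polyhedra, so for some s ∈ Int D they meet s × B in finite sets.

A compactly supported PL isotopy of s × Int B(r_k) moves the points of R into s × Int B(r_{k+1}) and the points of T out of s × (B(r_{k+1}) ∪ J). Taper it in the S-direction to a PL homeomorphism supported in Int Q. Apply this homeomorphism to ℛ_k, R and T.

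Thicken the spheres of R and T to thin disjoint sub-blocks, forming families ℛ and 𝒯. If they are thin enough, there is a ball ω ⊂ Int D about s over which ℛ lies in ω × Int B(r_{k+1}) and 𝒯 misses ω × (B(r_{k+1}) ∪ J).

*Refinement.* By Lemma 4, replace each block of ℛ by a guard so fine that every new block meeting s × B lies over Int ω. Let ℛ′ consist of the new blocks that meet s × B, and 𝒱′ of the others. Choose a PL ball ω′ ⊂ ω about s such that 𝒱′ misses ω′ × B.

*Second move.* Choose r < r_k such that ℛ′, 𝒱′ and 𝒯 lie in S × B(r). There is a PL isotopy of S, compactly supported in Int D_{k+1}, whose final map θ takes ω′ onto D. Taper it in the B-direction to a PL homeomorphism g supported in Int Q and equal to θ × id on S × B(r). Put

𝒱_{k+1} = g(𝒱′), 𝒯_{k+1} = g(𝒯), ℛ_{k+1} = g(ℛ′).

The two operations on guards give (a) and (2) at stage k+1. Condition (1) is clear. Conditions (b) and (3) follow from the choices of ω and ω′.

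Finally, 𝒱_{k+1} and 𝒯_{k+1} lie in D_k × B(r_k). Together with (b), this gives (c). ∎

## 6. Frames

Fix d ∈ {n−2, n−1, n}. A *frame* (W; N, N′) is a bounded connected open set W ⊂ ℝⁿ together with two disjoint blocks N, N′ ⊂ W.

A *W-modification* of f: Δ → ℝⁿ is a continuous map that equals f off f⁻¹W and sends f⁻¹W into W. The frame *traps* a pair (f, f′) if:

- f(∂Δ) and f′(∂Δ) miss W;
- every W-modification of f crosses N;
- every W-modification of f′ crosses N′.

A trapped pair stays trapped if N and N′ are replaced by sub-blocks, or by their images under a PL homeomorphism supported in W. We call these changes *adjustments*.

A *subdivision* of the frame consists of a set A ⊂ W, either empty or a flat PL d-cell, and countably many frames (W_ν; N_ν, N′_ν), called its *children*, such that:

**(S1)** The closures of the W_ν are disjoint subsets of W∖A. Every neighbourhood of A contains all but finitely many W_ν. In particular, there are finitely many children if A is empty.

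**(S2)** If the frame traps (f, f′) and one of the two maps misses A, then some child traps (f, f′).

Given (S1), condition (S2) follows if the following holds, possibly after adjustments.

**(S2′)** If F crosses N, F′ crosses N′, and one of them misses A, then for some ν the map F crosses N_ν and F′ crosses N′_ν.

Indeed, suppose that (f, f′) violates (S2). By (S1), only finitely many W_ν meet the images of both maps. For each such ν, choose a W_ν-modification of f that does not cross N_ν, or one of f′ that does not cross N′_ν. Carry out all these modifications at once. The results F, F′ are W-modifications, so they cross N and N′, and one of them still misses A. By locality of crossing, they violate (S2′).

An *ε-chain* of length ℓ is a sequence U₁, …, U_ℓ of connected open sets of diameter < ε in which consecutive sets meet. It *joins* N to N′ if N ⊂ U₁ and N′ ⊂ U_ℓ. A frame has *ε-length* at most ℓ if W is the union of an ε-chain of length at most ℓ joining N to N′. A frame of ε-length 1 has diameter < ε.

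**Lemma 6.** *Let Ω ⊂ ℝⁿ be open. Let (P_ν, P′_ν) be countably many pairs of distinct blocks, drawn from a disjoint family of blocks. Suppose that P_ν is joined to P′_ν by an ε-chain in Ω of length ℓ_ν, and that each compact subset of Ω meets only finitely many of these chains. Then there are frames (W_ν; N_ν, N′_ν) of ε-length at most ℓ_ν such that:*

- *N_ν and N′_ν are sub-blocks of P_ν and P′_ν;*
- *the closures of the W_ν are disjoint, and each lies in the union of its chain.*

*Proof.* Choose parallel copies Σ_ν, Σ′_ν of the cores in the interiors of P_ν, P′_ν, all distinct. They form a locally finite family of codimension-two polyhedra in Ω. We can therefore choose successively PL paths from Σ_ν to Σ′_ν that miss the earlier paths and all spheres with other indices. We take the ν-th path to be a concatenation of ℓ_ν paths, one in each link of its chain.

The compact sets Σ_ν ∪ (path) ∪ Σ′_ν are disjoint and locally finite in Ω. Let the W_ν be sufficiently small metric neighbourhoods of them. Then W_ν is the union of the corresponding neighbourhoods of the ℓ_ν pieces of the path, with the spheres added to the end pieces, and these form an ε-chain. Take thin sub-blocks about Σ_ν and Σ′_ν. ∎

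**Lemma 7.** *For every ε > 0, every frame has a subdivision whose children have finite ε-length.*

*Proof.* By Lemma 4, choose guards 𝒫, 𝒫′ of N, N′ with members of diameter < ε. Since W is connected, each pair in 𝒫 × 𝒫′ is joined by an ε-chain in W. Apply Lemma 6 and take A = ∅. Conditions (S1) and (S2′) are immediate. ∎

**Proposition 8.** *A frame of ε-length at most ℓ, where ℓ ≥ 2, has a subdivision whose children have ε-length at most ℓ−1.*

*Proof.* Let U₁, …, U_ℓ be the chain, repeating a link if necessary. Let S, S′ be the cores of N, N′. Fix an open ball M ⊂ U_{ℓ−1} ∩ U_ℓ.

**Step 1: pulling both cores into M.** We adjust the blocks so that there are PL m-balls V ⊂ S ∩ M and V′ ⊂ S′ ∩ M whose complementary balls D = cl(S∖V) and D′ = cl(S′∖V′) satisfy:

- D′ ⊂ U_ℓ;
- D = E₁ ∪ ⋯ ∪ E_{ℓ−1}, where E_i ⊂ U_i is a continuum, consecutive E_i meet, and ∂D ⊂ E_{ℓ−1}.

Fix p ∈ S and put V₀ = S. For i = 1, …, ℓ−1, suppose that V_{i−1} ⊂ U_i is a neighbourhood of p in S. The open set U_i∖(S′ ∪ cl(S∖V_{i−1})) is connected and contains p. Apply a PL homeomorphism supported in it that moves p into U_i ∩ U_{i+1}, and into M if i = ℓ−1. Choose a PL ball V_i ⊂ Int V_{i−1} about p lying in that same target set, and put E_i = cl(V_{i−1}∖V_i). Later moves fix E_i.

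Put V = V_{ℓ−1}. Finally, move a point of S′ into M by a PL homeomorphism supported in U_ℓ∖S, and let V′ be a small ball about that point.

**Step 2: the cell.** Choose z ∈ ∂D and z′ ∈ ∂D′. Join them by a PL arc in M that otherwise misses S ∪ S′, and that begins and ends along the radii z × [0,1] × 0 and z′ × [0,1] × 0. Pass to thin sub-blocks about the cores and rescale B. We may then assume that the arc meets N ∪ N′ exactly in these radii, and that z × B and z′ × B lie in M.

Let e ⊂ D and e′ ⊂ D′ be regular neighbourhoods of z and z′, so small that e × B and e′ × B lie in M. Put b = e ∩ ∂D and b′ = e′ ∩ ∂D′. Along the arc, attach a PL 1-handle H = e × I × [0,1] ⊂ M that meets N ∪ N′ exactly in its two ends

e × {1} × [0,1] ⊂ ∂N and e′ × {1} × [0,1] ⊂ ∂N′.

The second end is attached by the product of a PL homeomorphism (e,b) → (e′,b′) with the identity of [0,1]. Both orientations of that homeomorphism are available, so there is no orientation obstruction.

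Let β ⊂ M be the band (b × [0,1] × 0) ∪ (b × I × 0) ∪ (b′ × [0,1] × 0), whose three pieces lie in N, H and N′. Put

- Aⁿ = (D × J) ∪ H ∪ (D′ × J),
- Aⁿ⁻¹ = (D × [0,1] × 0) ∪ (e × I × 0) ∪ (D′ × [0,1] × 0),
- Aⁿ⁻² = D ∪ β ∪ D′.

These are PL balls of the indicated dimensions, with Aⁿ⁻² ⊂ ∂Aⁿ⁻¹ and Aⁿ⁻¹ ⊂ ∂Aⁿ. By the PL disc theorem all three are flat. Let A be the one of dimension d.

**Step 3: chains near the cell.** Put L_i = E_i for i ≤ ℓ−2, and

L_{ℓ−1} = E_{ℓ−1} ∪ β ∪ ∂D′, L_ℓ = ∂D ∪ β ∪ D′.

These sets are connected, because ∂D and ∂D′ are spheres of dimension n−3 ≥ 1. This is the essential use of n ≥ 4. Also L_i ⊂ U_i ∩ Aⁿ⁻², and consecutive L_i meet.

Let C = ℝⁿ∖Int Aⁿ. This is a manifold with boundary, and it contains S, S′ and all the L_i. For 0 < ρ ≤ ∞, let Õ_i(ρ) be the component containing L_i of

{x ∈ C ∩ U_i : dist(x, L_i) < ρ}.

It is relatively open in C. Its manifold interior O_i(ρ) = Õ_i(ρ)∖Aⁿ is connected. Hence O₁(ρ), …, O_ℓ(ρ) is an ε-chain in W∖Aⁿ.

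The balls V and V′ lie in C ∩ M and meet L_{ℓ−1} ∩ L_ℓ. Therefore

V ∪ V′ ⊂ Õ_{ℓ−1}(∞) ∩ Õ_ℓ(∞), S′ ⊂ Õ_ℓ(∞), S ⊂ Õ₁(∞) ∪ ⋯ ∪ Õ_{ℓ−1}(∞).

Apply Lemma 5 to (N, D) and (N′, D′), obtaining 𝒱_k, 𝒯_k and 𝒱′_k, 𝒯′_k. All their blocks miss Aⁿ. Consider the following statement about k and ρ.

**(†)** Each block of 𝒱_k ∪ 𝒱′_k lies in O_{ℓ−1}(ρ) ∩ O_ℓ(ρ). Each block of 𝒯′_k lies in O_ℓ(ρ). Each block of 𝒯_k lies in O_i(ρ) for some i ≤ ℓ−1.

Take r₀ small in Lemma 5. Then use Lemma 4 to replace the blocks of 𝒯_k by sufficiently fine guards, with members of diameter < 1/k. This preserves the conclusions of Lemma 5, and by the displayed inclusions it makes (†) hold for all k with ρ = ∞.

For each fixed ρ, Lemma 5(c) and a Lebesgue number argument show that (†) holds for all large k. So we can choose ρ_k ∈ (0,∞] with ρ_k → 0 such that (†) holds for every pair (k, ρ_k).

**Step 4: the children.** For each k, take the following pairs of blocks and chains:

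- every pair in 𝒱_k × 𝒯′_k, with the one-link chain O_ℓ(ρ_k);
- every pair in 𝒯_k × 𝒱′_k, with a chain O_i(ρ_k), …, O_{ℓ−1}(ρ_k) supplied by (†).

All these chains have length at most ℓ−1. There are finitely many for each k, and they converge into Aⁿ⁻² ⊂ A. Lemma 6, with Ω = W∖Aⁿ, gives children of ε-length at most ℓ−1 that satisfy (S1).

It remains to check (S2′). Let F cross N and F′ cross N′, and suppose that one of them misses A. That map misses all blocks of 𝒯_k ∪ 𝒯′_k for large k. By Lemma 5(a) there is therefore a least k such that F crosses a block of 𝒱_k or F′ crosses a block of 𝒱′_k.

By minimality of k and Lemma 5(a), F crosses a block of 𝒯_k and F′ crosses a block of 𝒯′_k. So (F, F′) crosses a pair in 𝒱_k × 𝒯′_k or in 𝒯_k × 𝒱′_k. Hence it crosses the sub-blocks of the corresponding child. ∎

## 7. Proof of Theorem B

**The decomposition.** Choose blocks N, N′ in disjoint open half-spaces of ℝⁿ. Let γ, γ′ be meridians just outside them. These loops link the respective cores once, and they bound disjoint disks f₀, f′₀. Choose a frame (W; N, N′) with cl W disjoint from γ ∪ γ′.

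Build a tree of frames with this root. Start with ε = 1. Apply Lemma 7, and then apply Proposition 8 repeatedly to the children. Along each branch, a frame of ε-length 1 is reached after finitely many steps. At such a frame, halve ε and start again. The tree is countable, and along every infinite branch the diameters tend to 0.

By (S1), the cells of all the subdivisions are pairwise disjoint. Let G consist of these flat d-cells and the remaining points of Sⁿ = ℝⁿ ∪ {∞}.

**Upper semicontinuity.** It suffices to show that the equivalence relation is closed. Let x_i, y_i lie in a cell A_i, and suppose x_i → x and y_i → y with x ≠ y. Call a frame *occupied* if, for infinitely many i, the cell A_i was produced at that frame or at one of its descendants.

The root is occupied, and the closure of every occupied frame contains x and y. So there is no infinite branch of occupied frames, and some occupied frame has no occupied child. Let A be the set in its subdivision. Either A_i = A infinitely often, or a subsequence of the A_i lies in distinct children and so converges into A by (S1). In both cases x, y ∈ A.

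**The obstruction.** Let f, f′: Δ → ℝⁿ have boundary loops sufficiently close to γ and γ′. We claim that some element of G meets both images.

The root traps (f, f′), because W-modifications do not change the boundary loops, and these link the cores. Suppose that no cell of G meets both images. Then (S2) gives an infinite branch of frames that all trap (f, f′). Each of these frames meets both images, and their diameters tend to 0. So the two compact images intersect. This proves the claim.

**G is not shrinkable.** Suppose it were. Choose a homeomorphism h such that every h(g) has diameter less than dist(f₀(Δ), f′₀(Δ)) and πh⁻¹ is very close to π. Every point of γ ∪ γ′ is a singleton of G, so h⁻¹ is then as close to the identity on γ ∪ γ′ as we wish.

No element of G meets both h⁻¹f₀(Δ) and h⁻¹f′₀(Δ). In other words, their images in Sⁿ/G are disjoint. This remains true after a small perturbation that makes both maps miss ∞, and it contradicts the claim.

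**The quotient.** Cell-like maps between closed n-manifolds are limits of homeomorphisms, by Siebenmann [S] for n ≥ 5 and Quinn [Q] for n = 4. Since π is cell-like and G is not shrinkable, Sⁿ/G is not a manifold. ∎
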